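\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\def\bbC{\mathbb{C}}
\def\bbR{\mathbb{R}}
\def\bbZ{\mathbb{Z}}
\def\bbH{\mathbb{H}}
\def\calA{\mathcal{A}}
\def\calC{\mathcal{C}}
\def\calD{\mathcal{D}}
\def\calF{\mathcal{F}}
\def\calG{\mathcal{G}}
\def\calH{\mathcal{H}}
\def\calO{\mathcal{O}}
\def\calP{\mathcal{P}}
\def\calS{\mathcal{S}}
\def\calT{\mathcal{T}}
\def\calU{\mathcal{U}}
\def\calX{\mathcal{X}}
\def\bfd{\mathbf{d}}
\def\bfk{\mathbf{k}}
\def\bfs{\mathbf{s}}
\def\ii{\mathbf{i}}
\def\Sl{\mathsf{P}}
\def\fmod{\operatorname{mod}}
\def\Hom{\operatorname{Hom}}
\def\Stab{\operatorname{Stab}}
\def\Log{\operatorname{Log}}
\def\Re{\operatorname{Re}}
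\def\Im{\operatorname{Im}}

\title{Quiver Schur algebras and stability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The derived equivalences between blocks of cyclotomic $q$-Schur algebras given by Rickard complexes are shown to be the monodromy of an explicit holomorphic family of Bridgeland stability conditions. The base of the family has the homotopy type of the complement of the complex affine root hyperplanes. The ground field may have positive characteristic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
Consider the cyclotomic $q$-Schur algebras of level $l\geqslant1$ and multicharge $\bfs$ at a root of unity of order $e\geqslant 2$, over an algebraically closed field. Their blocks $S^\bfs_\bfd$ are indexed by residue contents $\bfd$. The Weyl modules $\Delta^\lambda$ of a block are indexed by the set $\calP^l_\bfd$ of $l$-partitions with content $\bfd$. The quiver Schur algebras of \cite{SW} are graded versions of these blocks, and in characteristic zero their categories of graded modules are Koszul \cite{Mak}.

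The Weyl group $W$ of type $\widehat A_{e-1}$ permutes the blocks, and the Rickard complexes of \cite{CR} identify the derived categories of all blocks in one orbit. So $D^b(S^\bfs_\bfd)$ has a t-structure for each alcove. Following Bridgeland \cite{Br2} and Anno--Bezrukavnikov--Mirkovi\'c \cite{ABM}, one expects such t-structures to be the real points of a single family of stability conditions, with the braid group action as its monodromy. We construct such a family.

Let $\calX$ be the set of complex linear forms $z$ on the affine root lattice such that $\Re\delta(z)>0$ and no real root vanishes at $z$. Its fundamental group is the pure affine braid group. In Section \ref{subs_comb} we attach to each $\lambda\in\calP^l_\bfd$ a linear function $c_\lambda$ of $z$, which is a weighted sum over the boxes of $\lambda$. For a positive real root $\alpha$, count the removable and the addable rim hooks of $\lambda$ with residue content $\alpha$, and let $n_\alpha(\lambda)$ be the smaller of the two numbers. Our main result is the following, see Theorems \ref{thm_general} and \ref{thm_Schur}.

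\begin{thm}
\label{thm_main}
For each block $S^\bfs_\bfd$ there are an open set $\Omega\subset\calX$, whose inclusion is a homotopy equivalence, and a holomorphic map
$$\sigma\colon\widetilde\Omega\to\Stab(D^b(S^\bfs_\bfd))$$
on the universal cover of $\Omega$, with the following properties.

{\rm(a)} Over $z\in\Omega$, the central charge is given by
$$
Z(\Delta^\lambda)=\exp(-c_\lambda(z))\prod_{\alpha}\alpha(z)^{-n_\alpha(\lambda)}.
$$

{\rm(b)} Over a real point, the semistable objects of phase $0$ form the module category of a block in the orbit of $\bfd$, transported by Rickard complexes. Every block of the orbit occurs. A half-turn around a root hyperplane changes this heart by one Rickard complex or its inverse.

{\rm(c)} The map $\sigma$ intertwines each deck transformation with the corresponding composition of Rickard complexes and their inverses. \qed
\end{thm}

We deduce this from Theorem \ref{thm_general}, which concerns general systems of highest weight categories attached to the chambers of a hyperplane arrangement and related by partial Ringel dualities.

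For Kleinian singularities, where the central charge is linear, such a picture is due to Bridgeland \cite{Br3}. The closest result with a nonlinear central charge is \cite[Thm.~1]{ABM}, for coherent sheaves on resolved Slodowy slices. The base there is a neighbourhood of the real locus away from the faces of codimension two. Its fundamental group is free, and the authors ask for a domain whose fundamental group is the braid group. They also expect serious difficulties when the perverse filtration at a wall has more than two steps. Their substitute notion, a real variation of stability conditions, was later established in other settings \cite{Na}, \cite{We}, \cite{Zh}. In Theorem \ref{thm_main} the base has the full homotopy type, and the Rickard complexes may be arbitrarily long.

The proof draws on several earlier ideas. Stability conditions are built from exceptional collections and from gluing in \cite{Mac} and \cite{CP}. Exponential central charges are related to semiorthogonal decompositions in \cite{HJR}. Our rotating cones imitate the sectors of the Stokes phenomenon. Partial Ringel dualities were introduced by Losev \cite{Lo3}, and his description of Rickard complexes in \cite{Lo2} is an essential input. The rational factor in $Z$ was suggested by the equivariant multiplicities of \cite{BKK}. Koszulity is not used.

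The result has limits. The set $\Omega$ contains the far end of every ray in $\calX$, but we do not know whether the family extends to all of $\calX$. The method needs a highest weight structure, so it applies neither to Hecke algebras nor to the categories of coherent sheaves in \cite{ABM}.

\section{Quiver Schur algebras and stability conditions}
Throughout, $\bfk$ is an algebraically closed field. We write $\ii=\sqrt{-1}$, and $\Log$ is the principal logarithm on $\bbC\setminus\bbR_{\leqslant0}$.

\subsection{Stability conditions}
Let $\calD$ be the bounded derived category of a finite dimensional $\bfk$-algebra. Denote by $\Stab(\calD)$ the space of stability conditions $(Z,\Sl)$ on $\calD$ with the support property. Here $Z\in\Hom(K_0(\calD),\bbC)$ is the central charge and $\Sl$ is the slicing. For $\psi\in\bbR$ put
$$\bbH_\psi=\{r\exp(\ii\pi\phi);\ r>0,\ \psi<\phi<\psi+1\}.$$
We use two facts, see \cite[Thm.~1.2, Prop.~5.3]{Br1} and \cite[Sec.~5]{Br2}.

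\begin{thm}
\label{thm_Br}
{\rm(a)} The space $\Stab(\calD)$ is a Hausdorff complex manifold, and $(Z,\Sl)\mapsto Z$ is a local isomorphism.

{\rm(b)} Let $\calA$ be the heart of a bounded t-structure, of finite length. If $Z$ maps the simple objects of $\calA$ into $\bbH_\psi$, there is a unique stability condition $(Z,\Sl)$ with $\Sl(\psi,\psi+1]=\calA$. It depends continuously on $Z$. \qed
\end{thm}

\subsection{Highest weight categories}
\label{subs_hw}
Let $\calC$ be a highest weight category whose poset $\Lambda$ has $n<\infty$ elements. Let $\Delta_\lambda$ and $\nabla_\lambda$ be its standard and costandard objects, and put $\calD=D^b(\calC)$. We always assume that $[\Delta_\lambda]=[\nabla_\lambda]$ in $K_0(\calD)$. This holds if $\calC$ has a duality fixing the simple objects.

For $p\in\bbZ^\Lambda$, let $\calD_p^{\leqslant0}$ be the extension closure of the objects $\Delta_\lambda[k]$ with $k\geqslant p_\lambda$. It is the aisle of a bounded t-structure, see \cite[Sec.~1.4]{BBD} and \cite{Bez}. The heart $\calA_p$ has finite length, and its simple objects are the intermediate extensions $S_\lambda^p$. Among the objects of the triangulated subcategory generated by the $\Delta_\mu$ with $\mu\leqslant\lambda$, the object $S^p_\lambda$ is characterized by two conditions. It is isomorphic to $\Delta_\lambda[p_\lambda]$ modulo the $\Delta_\mu$ with $\mu<\lambda$, and for all $\mu\ne\lambda$ we have
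\begin{equation}
\label{eq_IC}
\Hom(S^p_\lambda,\nabla_\mu[k])=0\ \text{ if }k\leqslant p_\mu,\qquad
\Hom(\Delta_\mu[k],S^p_\lambda)=0\ \text{ if }k\geqslant p_\mu.
\end{equation}
The next two statements are proved in Appendix \ref{app}.

\begin{lem}
\label{lem_simples}
{\rm(a)} There is a constant $M$, independent of $p$, such that
$$
[S^p_\lambda]=(-1)^{p_\lambda}[\Delta_\lambda]+\sum_{\mu<\lambda,\ |p_\mu-p_\lambda|<n}m_\mu[\Delta_\mu],\qquad \sum_\mu|m_\mu|\leqslant M.
$$

{\rm(b)} If $p_\mu\geqslant p_\lambda+n$ for all $\mu<\lambda$, then $S^p_\lambda=\Delta_\lambda[p_\lambda]$. If $p_\mu\leqslant p_\lambda-n$ for all $\mu<\lambda$, then $S^p_\lambda=\nabla_\lambda[p_\lambda]$.
\end{lem}

Fix $R>0$ with $M\exp(-R)<\sin(\pi/(4n))$. Consider the open set
$$
\calU=\{\ell\in\bbC^\Lambda;\ \Re(\ell_\lambda-\ell_\mu)>R\ \text{ or }\ |\Im(\ell_\lambda-\ell_\mu)|>\pi n,\ \text{ whenever }\mu<\lambda\}.
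$$
For $\ell\in\calU$, define a central charge by $Z_\ell(\Delta_\lambda)=\exp(\ell_\lambda)$, and put $\phi_\lambda=\Im\ell_\lambda/\pi$. Call $\psi\in\bbR$ \emph{admissible} if every $\phi_\lambda$ is at distance $>1/(4n)$ from $\psi+\bbZ$. Such $\psi$ exist. Define $p=p(\ell,\psi)\in\bbZ^\Lambda$ by $\psi<\phi_\lambda+p_\lambda<\psi+1$. Then
\begin{equation}
\label{eq_round}
|(\phi_\lambda-\phi_\mu)-(p_\mu-p_\lambda)|<1.
\end{equation}

\begin{lem}
\label{lem_sigma}
For $\ell\in\calU$ there is a unique stability condition $\sigma(\ell)=(Z_\ell,\Sl)$ such that $\Sl(\psi,\psi+1]=\calA_{p(\ell,\psi)}$ for every admissible $\psi$. It depends continuously on $\ell$. If $\ell$ is real, then $\Sl(0)=\calC$.
\end{lem}

Let $f\colon\Lambda\to\bbR$ be weakly increasing. Write $\calD_{f\leqslant t}$ and $\calD_{f<t}$ for the triangulated subcategories generated by the $\Delta_\lambda$ with $f(\lambda)\leqslant t$ and $f(\lambda)<t$. The quotient $\calD_t=\calD_{f\leqslant t}/\calD_{f<t}$ is the bounded derived category of a highest weight category with poset $f^{-1}(t)$. Its standard and costandard objects are the images of those of $\calC$.

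\subsection{Ringel systems}
Let $E$ be a finite dimensional real vector space and $T\subset E$ a nonempty open convex cone. Let $\calH$ be a set of linear hyperplanes meeting $T$, locally finite in $T$. Put
$$\calX=(T+\ii E)\setminus\bigcup_{H\in\calH}H_\bbC.$$
A \emph{chamber} is a connected component of $T\cap\calX$. Choose an equation $\alpha_H$ of each $H$. For a chamber $C$, let $\alpha_{H,C}$ be the one of $\pm\alpha_H$ which is positive on $C$.

Fix a finite set $\Lambda$ with $n$ elements, linear forms $c_\lambda\in E^*$ for $\lambda\in\Lambda$, and functions $n_H\colon\Lambda\to\bbZ$ for $H\in\calH$, almost all of them zero.

\begin{df}
A \emph{Ringel system} consists of the following data. For each chamber $C$, there is a highest weight category $\calC^C$ as in Section \ref{subs_hw}, with poset $(\Lambda,\leqslant_C)$ and derived category $\calD^C$. For each ordered pair of chambers $(C,C')$ adjacent along a hyperplane $H$, there is a triangulated equivalence $\Phi=\Phi_{C,C'}\colon\calD^C\to\calD^{C'}$. We require the following.
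\begin{itemize}
\item[$(\rm r_1)$] If $\mu<_C\lambda$, then $c_\mu-c_\lambda$ is positive on $C$.
\item[$(\rm r_2)$] We have $[\Phi(\nabla^C_\lambda)]=(-1)^{n_H(\lambda)}[\Delta_\lambda^{C'}]$.
\item[$(\rm r_3)$] For each adjacent pair there is a function $f\colon\Lambda\to\bbR$, weakly increasing for $\leqslant_C$ and for $\leqslant_{C'}$, such that
\begin{itemize}
\item[\textbullet] if $\lambda,\mu$ are comparable in one of these orders and $f(\lambda)=f(\mu)$, then $c_\mu-c_\lambda$ vanishes on $H$,
\item[\textbullet] $\Phi(\calD^C_{f\leqslant t})=\calD^{C'}_{f\leqslant t}$ for all $t$,
\item[\textbullet] $\Phi(\nabla^C_\lambda)\simeq\Delta^{C'}_\lambda[n_H(\lambda)]$ in the quotient $\calD^{C'}_{f(\lambda)}$.
\end{itemize}
\end{itemize}
\end{df}

No braid relations are assumed. Fix a Ringel system. For $z\in\calX$, define a central charge $Z^C_z$ on $\calD^C$ by
\begin{equation}
\label{eq_Z}
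Z^C_z(\Delta^C_\lambda)=\exp(-c_\lambda(z))\prod_{H\in\calH}\alpha_{H,C}(z)^{-n_H(\lambda)}.
\end{equation}
Condition $(\rm r_2)$ gives
\begin{equation}
\label{eq_Zinv}
Z^{C'}_z\circ\Phi_{C,C'}=Z^C_z.
\end{equation}

\subsection{The domain $\Omega$}
For a chamber $C$ and $|\theta|<\pi/2$, consider the open convex cone
$$U_{C,\theta}=\{z\in T+\ii E;\ \Re(\exp(-\ii\theta)z)\in C\}\subset\calX.$$
These cones cover $\calX$. Indeed, let $z\in\calX$. For small $\theta$, the point $\Re(\exp(-\ii\theta)z)$ stays in a compact subset of $T$. This subset meets finitely many hyperplanes, and each of them contains the point for at most one $\theta$.

On $\bigcup_\theta U_{C,\theta}$, no $\alpha_{H,C}$ takes a value in $\bbR_{\leqslant0}$. So on this set we have the holomorphic functions
$$
\ell^C_\lambda(z)=-c_\lambda(z)-\sum_Hn_H(\lambda)\Log\alpha_{H,C}(z).
$$
Let $R_C$ and $\calU_C$ be the constant and the open set attached to $\calC^C$ in Section \ref{subs_hw}. Let $V_{C,\theta}$ be the set of $z\in U_{C,\theta}$ such that
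\begin{equation}
\label{eq_V}
\Re\bigl(\exp(-\ii\theta)(\ell^C_\lambda-\ell^C_\mu)(tz)\bigr)>R_C+\pi n\qquad\text{for all }t\geqslant1\text{ and }\mu<_C\lambda.
\end{equation}
Put $V_C=\bigcup_\theta V_{C,\theta}$ and $\Omega=\bigcup_CV_C$.

Call a subset $V$ of an open cone $U$ \emph{absorbing} if it is open, if $tV\subset V$ for $t\geqslant1$, and if each compact set $K\subset U$ satisfies $tK\subset V$ for large $t$. In this case the inclusion $V\subset U$ is a homotopy equivalence. Indeed, dilation moves spheres and homotopies from $U$ into $V$, so the inclusion is a weak equivalence of manifolds.

\begin{lem}
\label{lem_domain}
{\rm(a)} The set $V_{C,\theta}$ is absorbing in $U_{C,\theta}$, and $\Omega$ is absorbing in $\calX$.

{\rm(b)} Each set $V_{C,\theta}\cap V_{C',\theta'}$ is empty or connected.

{\rm(c)} For $z\in V_C$ we have $\ell^C(z)\in\calU_C$.
\end{lem}
\begin{proof}
The left hand side of \eqref{eq_V} has the form $tg(z)+h(z)+\kappa\log t$. Here $\kappa$ is a constant, $g$ and $h$ are continuous, and $g>0$ by $(\rm r_1)$. So it tends to $+\infty$ with $t$, locally uniformly in $z$. This proves the first claim of (a). The second follows by covering a compact set with finitely many compact subsets of the cones $U_{C,\theta}$.

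The set in (b) is absorbing in the convex set $U_{C,\theta}\cap U_{C',\theta'}$, which proves (b). For (c), note that $\Re u\leqslant R_C$ and $|\Im u|\leqslant\pi n$ imply $\Re(\exp(-\ii\theta)u)\leqslant R_C+\pi n$.
\end{proof}

By Lemma \ref{lem_sigma} we obtain a continuous map
$$\sigma_C\colon V_C\to\Stab(\calD^C),\qquad \sigma_C(z)=\sigma(\ell^C(z)),$$
with central charge $Z_z^C$. A point of $C$ lies in $U_{C',\theta}$ only if $C'=C$. Thus $C\cap\Omega\subset V_C$, and at these points $\sigma_C$ satisfies $\Sl(0)=\calC^C$.

\subsection{Crossing a wall}
Theorem \ref{thm_Br} (a) has the following consequence, which we call \emph{uniqueness of lifts}. Two continuous maps from a connected space to $\Stab(\calD)$ are equal if they have the same central charges and agree at one point.

\begin{lem}
\label{lem_wall}
Let $C,C'$ be adjacent and $\theta<\theta'$. On $V_{C,\theta}\cap V_{C',\theta'}$ we have $\Phi_{C,C'}(\sigma_C)=\sigma_{C'}$.
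\end{lem}
\begin{proof}
Let $H$ be the common wall, and put $\alpha=\alpha_{H,C}$ and $\Phi=\Phi_{C,C'}$. Take $z$ in the intersection. By \eqref{eq_Zinv}, Lemma \ref{lem_domain} (b) and uniqueness of lifts, it suffices to prove the equality at one large multiple of $z$.

We have $\Re(\exp(-\ii\theta)\alpha(z))>0>\Re(\exp(-\ii\theta')\alpha(z))$. So the argument of $\alpha(z)$ lies between $\theta-\pi/2$ and $\theta'-\pi/2$. Hence $\Im\alpha(z)<0$ and $\Log(-\alpha(z))=\Log\alpha(z)+\ii\pi$. This gives
$$\ell^{C'}_\lambda(z)=\ell^C_\lambda(z)-\ii\pi n_H(\lambda).$$
So the phases attached to $C$ and $C'$ satisfy $\phi'_\lambda=\phi_\lambda-n_H(\lambda)$.

Let $f$ be as in $(\rm r_3)$ and suppose that $f(\mu)=f(\lambda)$. If $\mu<_C\lambda$, then $c_\mu-c_\lambda$ is a positive multiple of $\alpha$. So $\phi_\lambda-\phi_\mu\to-\infty$ as $z$ is dilated. If $\mu<_{C'}\lambda$, then $c_\mu-c_\lambda$ is a negative multiple of $\alpha$, and $\phi'_\lambda-\phi'_\mu\to+\infty$. Replace $z$ by a multiple for which all these differences exceed $n$ in absolute value. Choose an admissible $\psi$, which is then admissible for both chambers. The two perversities $p$ and $p'$ satisfy $p'_\lambda=p_\lambda+n_H(\lambda)$.

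Apply \eqref{eq_round} and Lemma \ref{lem_simples} (b) to the quotients at level $t$. The heart of $\calD^C_t$ with perversity $p$ has the simple objects $\nabla^C_\lambda[p_\lambda]$. The heart of $\calD^{C'}_t$ with perversity $p'$ has the simple objects $\Delta^{C'}_\lambda[p'_\lambda]$. By $(\rm r_3)$, the functor $\Phi$ identifies these hearts, and hence also their aisles.

Let $\calG^C_t$ be the triangulated subcategory generated by the $\Delta^C_\lambda$ with $f(\lambda)=t$. It is the left orthogonal of $\calD^C_{f<t}$ in $\calD^C_{f\leqslant t}$, and it projects onto $\calD^C_t$ by an equivalence. Thus $\Phi(\calG^C_t)=\calG^{C'}_t$. By the previous paragraph, $\Phi$ identifies the extension closures of
$$
\{\Delta^C_\lambda[k];\ f(\lambda)=t,\ k\geqslant p_\lambda\}\quad\text{and}\quad
\{\Delta^{C'}_\lambda[k];\ f(\lambda)=t,\ k\geqslant p'_\lambda\}.
$$
Taking all $t$ together, we see that $\Phi$ identifies the aisles for $p$ and $p'$. So $\Phi(\sigma_C(z))$ and $\sigma_{C'}(z)$ have the same central charge and the same heart $\Sl(\psi,\psi+1]$. They are equal.
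\end{proof}

A \emph{transport} is a composition of equivalences $\Phi_{C,C'}$ and their inverses along a sequence of adjacent chambers.

\begin{coro}
\label{coro_overlap}
If $V_{C,\theta}\cap V_{C',\theta'}$ is nonempty, there is a transport $\Phi\colon\calD^C\to\calD^{C'}$ such that $\Phi(\sigma_C)=\sigma_{C'}$ on this intersection.
\end{coro}
\begin{proof}
If $\theta=\theta'$, then $C=C'$. By symmetry we may assume that $\theta<\theta'$. Then $x=\Re(\exp(-\ii\theta)z)$ and $x'=\Re(\exp(-\ii\theta')z)$ are independent real coordinates on $E_\bbC$. So we can choose $z$ in the intersection such that the segment $[x,x']$ meets the hyperplanes one at a time. Let $C=C_0,\dots,C_m=C'$ be the chambers through which it passes.

As $\eta$ goes from $\theta$ to $\theta'$, the point $\Re(\exp(-\ii\eta)z)$ runs through this segment up to positive scalars. Hence there are $\theta=\theta_0<\dots<\theta_m=\theta'$ with $z\in U_{C_j,\theta_j}$, unless $m=0$, in which case there is nothing to prove. A large multiple of $z$ lies in all the $V_{C_j,\theta_j}$. At this point, Lemma \ref{lem_wall} gives the equality for $\Phi=\Phi_{C_{m-1},C_m}\cdots\Phi_{C_0,C_1}$. It extends to the whole intersection by Lemma \ref{lem_domain} (b) and uniqueness of lifts.
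\end{proof}

\subsection{The family attached to a Ringel system}
Let $C,C'$ be adjacent. Choose a generic point $y$ of their common wall, and $v\in E$ such that $y+rv\in C$ and $y-rv\in C'$ for $0<r\leqslant2$. Define the \emph{elementary path} from $C$ to $C'$ by
$$\gamma_{C,C'}(u)=y+\exp(-\ii\pi u)v,\qquad 0\leqslant u\leqslant1.$$
We compose such paths by joining their ends inside the chambers, which are convex. By general position, every path in $\calX$ between two chambers is homotopic to a word $\gamma$ in elementary paths and their inverses. Let $\Phi_\gamma$ be the transport obtained by replacing each $\gamma_{C,C'}$ with $\Phi_{C,C'}$.

Fix a chamber $A$ and a base point in $A\cap\Omega$. The set $\Omega$ is connected because $\calX$ is. Let $\widetilde\Omega$ be its universal cover.

\begin{thm}
\label{thm_general}
The inclusion $\Omega\subset\calX$ is a homotopy equivalence. There is a unique holomorphic map $\sigma\colon\widetilde\Omega\to\Stab(\calD^A)$ which has central charge $Z^A_z$ over $z$ and satisfies $\Sl(0)=\calC^A$ at the base point. It has the following properties.

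{\rm(a)} At a point over $C\cap\Omega$ represented by a word $\gamma$, we have $\Sl(0)=\Phi_\gamma^{-1}(\calC^C)$.

{\rm(b)} If $\gamma$ is a loop, then $\sigma(\gamma\cdot\tilde z)=\Phi_\gamma^{-1}(\sigma(\tilde z))$ for all $\tilde z\in\widetilde\Omega$.
\end{thm}
\begin{proof}
The first claim follows from Lemma \ref{lem_domain} (a). Let $\calS$ be the space of pairs $(z,\tau)\in\Omega\times\Stab(\calD^A)$ such that $\tau$ has central charge $Z^A_z$. The projection $\calS\to\Omega$ is a local homeomorphism. For each transport $\Phi\colon\calD^A\to\calD^C$ and each $\theta$, the map $\Phi^{-1}(\sigma_C)$ is a section of this projection over $V_{C,\theta}$, by \eqref{eq_Zinv}. Its image is open in $\calS$. Let $\Sigma$ be the union of all these images.

Fix $C$ and $\theta$. By Corollary \ref{coro_overlap}, every point of $\Sigma$ over $V_{C,\theta}$ lies on one of the sections attached to this same pair $(C,\theta)$. By uniqueness of lifts, two such sections are equal or disjoint. Thus $V_{C,\theta}$ is evenly covered, and $\Sigma\to\Omega$ is a covering.

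Lift $\widetilde\Omega\to\Omega$ to $\Sigma$, starting from $\sigma_A$ at the base point. This defines $\sigma$. It is holomorphic because its central charge is. It is unique by Theorem \ref{thm_Br} (b) and uniqueness of lifts.

The first half of $\gamma_{C,C'}$ lies in $U_{C,-\pi/4}$ and the second half lies in $U_{C',\pi/4}$. After a dilation, the two halves lie in $V_{C,-\pi/4}$ and $V_{C',\pi/4}$. Lemma \ref{lem_wall}, applied at the midpoint, shows that $\sigma_C$ continues along this path to $\Phi_{C,C'}^{-1}(\sigma_{C'})$. By induction, $\sigma_A$ continues along a word $\gamma$ ending in $C$ to $\Phi_\gamma^{-1}(\sigma_C)$. This proves (a). It also proves (b) at the base point, and uniqueness of lifts gives (b) everywhere.
\end{proof}

In particular, the braid relations hold automatically on the level of t-structures.

\begin{coro}
If two words $\gamma,\gamma'$ from $A$ to $C$ are homotopic in $\calX$, then $\Phi_{\gamma}^{-1}(\calC^C)=\Phi_{\gamma'}^{-1}(\calC^C)$. \qed
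\end{coro}

\subsection{Combinatorics}
\label{subs_comb}
Put $I=\bbZ/e\bbZ$ and fix integers $\bfs=(s_1,\dots,s_l)$. Let $Q=\bigoplus_{i\in I}\bbZ\alpha_i$ be the root lattice of type $\widehat A_{e-1}$, and put $\delta=\sum_i\alpha_i$. From now on $E=\Hom(Q,\bbR)$, $T=\{\delta>0\}$, and $\calH$ consists of the kernels of the real roots, with the positive roots as equations. The group $W$ acts simply transitively on the chambers. Let $\tau_i$ be its simple reflections, and let $A$ be the chamber where all $\alpha_i$ are positive.

A box $b$ in row $x$ and column $y$ of the component $k(b)$ of an $l$-partition has content $\operatorname{ct}(b)=s_{k(b)}+y-x\in\bbZ$. Its residue is its content modulo $e$. For an $l$-partition $\lambda=(\lambda^1,\dots,\lambda^l)$ put
$$
\beta(\lambda)=\sum_{b\in\lambda}\alpha_{\operatorname{ct}(b)},\qquad
c^0_\lambda=-\sum_{b\in\lambda}\operatorname{ct}(b)\,\alpha_{\operatorname{ct}(b)},\qquad
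c^1_\lambda=\sum_{b\in\lambda}k(b)\,\alpha_{\operatorname{ct}(b)}.
$$
We use the notation $\beta$ for any set of boxes. Let $\calP^l_\bfd$ be the set of $\lambda$ with $\beta(\lambda)=\bfd$.

Encode $\lambda^k$ by its set of beads $B_k=\{s_k+\lambda^k_x-x;\ x\geqslant1\}$. The group $W$ acts on $\bbZ$, with $\tau_i$ exchanging $j-1$ and $j$ for all $j\equiv i$. So it acts on $l$-partitions. We obtain $\tau_i\lambda$ by deleting all removable boxes of residue $i$ and inserting all addable ones.

For $u<v$ put $\alpha_{u,v}=-\alpha_{v,u}=\alpha_{u+1}+\dots+\alpha_v$. Then $w\alpha_{u,v}=\alpha_{wu,wv}$. For a positive real root $\alpha$, consider the triples $(k,u,v)$ with $\alpha_{u,v}=\alpha$. Let $r_\alpha(\lambda)$ count those with $u\notin B_k$ and $v\in B_k$. Let $a_\alpha(\lambda)$ count those with $u\in B_k$ and $v\notin B_k$. These are the numbers of removable and of addable rim hooks of residue content $\alpha$. Put
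$$n_\alpha(\lambda)=\min(a_\alpha(\lambda),r_\alpha(\lambda)).$$
For fixed $\lambda$, this is zero for almost all $\alpha$.

\begin{lem}
\label{lem_equiv}
Let $w\in W$.

{\rm(a)} The element $w$ maps each $\calP^l_\bfd$ bijectively onto a set of the same kind, denoted by $\calP^l_{w\cdot\bfd}$.

{\rm(b)} For $\lambda,\mu\in\calP^l_\bfd$ and $\epsilon=0,1$ we have $c^\epsilon_{w\mu}-c^\epsilon_{w\lambda}=w(c^\epsilon_\mu-c^\epsilon_\lambda)$.

{\rm(c)} If $w\alpha=\pm\alpha_i$, then $n_\alpha(\lambda)=n_{\alpha_i}(w\lambda)$.
\end{lem}
\begin{proof}
For (a) and (b) we may take $w=\tau_i$. Let $\nu_j$ be the number of boxes of content $j$ in $\lambda^k$. For $j\equiv i$, the reflection replaces $\nu_j$ by $\nu_{j-1}+\nu_{j+1}-\nu_j+\delta_{j,s_k}$. It leaves the other $\nu_j$ unchanged. Summing over $j$, we see that $\beta(\tau_i\lambda^k)-\tau_i\beta(\lambda^k)$ does not depend on $\lambda^k$. This proves (a), and (b) for $\epsilon=1$. Now multiply by $j$ before summing. For $\bfd=\sum_jd_j\alpha_j$ we get
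$$
c^0_{\tau_i\lambda}-\tau_ic^0_\lambda=-\Bigl(d_{i-1}-d_{i+1}+\sum_{k;\ s_k\equiv i}s_k\Bigr)\alpha_i.
$$
The right hand side is constant on $\calP^l_\bfd$, which proves (b) for $\epsilon=0$.

In (c), the element $w$ maps the pairs $\{u,v\}$ attached to $\alpha$ bijectively onto those attached to $\alpha_i$. It either preserves the order within all these pairs or reverses it within all of them. So the two numbers $a$ and $r$ are either preserved or exchanged.
\end{proof}

Fix $\bfd$ with $\calP^l_\bfd\ne\emptyset$. Choose an integer $N$ larger than the absolute values of all coordinates of all $c^0_\mu-c^0_\lambda$ with $\lambda,\mu\in\calP^l_\bfd$. For every $l$-partition $\lambda$ put
$$c_\lambda=c^0_\lambda+Nc^1_\lambda\in Q.$$

We say that $\mu$ is obtained from $\lambda$ by a \emph{move} if $\lambda$ strictly dominates $\mu$, and if $\lambda\setminus\rho=\mu\setminus\rho'$ for rim hooks $\rho,\rho'$ whose feet have the same residue. The foot of a rim hook is its box of least content. Write $\mu\leqslant\lambda$ if $\mu$ is obtained from $\lambda$ by a sequence of moves. This is a partial order on each $\calP^l_{\bfd'}$.

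In a move, the contents of $\rho'$ are those of $\rho$ decreased by some $m\in e\bbZ$. If $\rho$ and $\rho'$ lie in the components $k$ and $k'$, then
\begin{equation}
\label{eq_move}
c^0_\mu-c^0_\lambda=m\beta(\rho),\qquad c^1_\mu-c^1_\lambda=(k'-k)\beta(\rho).
\end{equation}
Dominance forces $k'\geqslant k$. If $k'=k$, then $m>0$, because the sum of the contents of a partition is strictly increasing for the dominance order.

\begin{lem}
\label{lem_pos}
Let $w\in W$ and $\mu<\lambda$ in $\calP^l_{w\cdot\bfd}$. Then $c_\mu-c_\lambda$ is positive on $A$.
\end{lem}
\begin{proof}
It suffices to treat one move. By \eqref{eq_move} we have $c_\mu-c_\lambda=(m+N(k'-k))\beta(\rho)$. Lemma \ref{lem_equiv} (b) gives
$$c^0_{w^{-1}\mu}-c^0_{w^{-1}\lambda}=m\,w^{-1}\beta(\rho).$$
Here $w^{-1}\beta(\rho)$ is a nonzero element of $Q$, so $|m|<N$. Hence $m+N(k'-k)>0$, both for $k'=k$ and for $k'>k$.
\end{proof}

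\subsection{Cyclotomic $q$-Schur algebra}
Let $\zeta\in\bfk$ have order $e$. Consider the cyclotomic $q$-Schur algebras of \cite{DJM} with parameters $\zeta$ and $\zeta^{s_1},\dots,\zeta^{s_l}$. Their blocks are the algebras $S^\bfs_{\bfd'}$, with Weyl modules $\Delta^\lambda$ and simple modules $L^\lambda$ for $\lambda\in\calP^l_{\bfd'}$, see \cite{LM}. The category $\fmod(S^\bfs_{\bfd'})$ is a highest weight category for the dominance order, and it has a duality fixing the simple modules.

\begin{lem}
\label{lem_order}
The category $\fmod(S^\bfs_{\bfd'})$ is a highest weight category for the order $\leqslant$, with the same standard modules.
\end{lem}
\begin{proof}
We use the Jantzen sum formula of \cite{JM}, in the form given in \cite[Sec.~2]{LM}. The module $\Delta^\lambda$ has a decreasing filtration whose first proper term is the radical. The sum of the classes of the proper terms is an integral combination of classes $[\Delta^\nu]$, where $\nu$ is obtained from $\lambda$ by a move.

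So each composition factor of the radical occurs in one of these $\Delta^\nu$. By induction, $[\Delta^\lambda:L^\mu]\ne0$ implies $\mu\leqslant\lambda$. By BGG reciprocity, the projective cover of $L^\mu$ is filtered by modules $\Delta^\lambda$ with $\lambda\geqslant\mu$. The lemma follows.
\end{proof}

\subsection{Rickard complexes}
Fix $i\in I$. The functors $E_i$ and $F_i$ of $i$-restriction and $i$-induction make the sum of all the categories $\fmod(S^\bfs_{\bfd'})$ into an $\mathfrak{sl}_2$-categorification, see \cite{Wa} and \cite{Lo1}. The module $E_i\Delta^\lambda$ is filtered by the Weyl modules obtained by removing one box of residue $i$ from $\lambda$, each occurring once. The same holds for $F_i\Delta^\lambda$ with added boxes.

The Rickard complex is a complex of exact functors, whose terms are products of divided powers of $E_i$ and $F_i$ and whose differential is built from the counit of adjunction. By \cite[Thm.~6.4]{CR} it gives an equivalence
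$$\Theta_i\colon D^b(S^\bfs_{\bfd'})\to D^b(S^\bfs_{\tau_i\cdot\bfd'}).$$
The inverse is given by the complex of adjoint functors. We normalize $\Theta_i$ so that its rightmost term, which is a single divided power, is in degree $0$.

An \emph{$i$-family} is an equivalence class of $l$-partitions under adding and removing boxes of residue $i$. All members of a family have the same set of addable or removable $i$-boxes, say $m$ of them. This identifies the family with $\{+,-\}^m$, and $\tau_i$ changes all the signs.

A highest weight $\mathfrak{sl}_2$-categorification is \emph{basic} if its poset is $\{+,-\}^m$ with the dominance order, and if $E$ and $F$ act on standard objects by the rule above. Losev proved that in this case the Rickard complex is the Ringel duality \cite{Lo2}. With our normalization, his result reads as follows. The shift is the one found on the projective-injective object in \cite[Thm.~6.6]{CR}.

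\begin{thm}
\label{thm_Losev}
In a basic highest weight $\mathfrak{sl}_2$-categorification, let $x\in\{+,-\}^m$ have $a$ signs of one kind and $r$ of the other. Then $\Theta(\nabla_x)\simeq\Delta_{-x}[\min(a,r)]$. \qed
\end{thm}

\subsection{The Ringel system of a block}
Put $\Lambda=\calP^l_\bfd$, and put $n_H=n_\alpha$ when $H$ is the kernel of the positive real root $\alpha$. For the chamber $C=w^{-1}A$, set
$$
\calC^C=\fmod(S^\bfs_{w\cdot\bfd}),\qquad\Delta^C_\lambda=\Delta^{w\lambda},\qquad \mu\leqslant_C\lambda\iff w\mu\leqslant w\lambda.
$$
The chambers adjacent to $C$ are the $C'=(\tau_iw)^{-1}A$, and the common wall is the kernel of $w^{-1}\alpha_i$. Set $\Phi_{C,C'}=\Theta_i$.

\begin{thm}
\label{thm_Schur}
These data form a Ringel system.
\end{thm}
\begin{proof}
By Lemma \ref{lem_order}, each $\calC^C$ is as in Section \ref{subs_hw}. If $\mu<_C\lambda$ and $z\in C$, then Lemmas \ref{lem_equiv} (b) and \ref{lem_pos} give
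$$(c_\mu-c_\lambda)(z)=(c_{w\mu}-c_{w\lambda})(wz)>0.$$
This is $(\rm r_1)$.

Fix $w$ and $i$. Let $\calC$ be the sum of the categories $\fmod(S^\bfs_{\bfd'})$ over $\bfd'\in w\cdot\bfd+\bbZ\alpha_i$. Only finitely many $l$-partitions occur in it. Choose $N'$ larger than $|m|$ for all moves \eqref{eq_move} between them. Let $y\in E$ satisfy $\alpha_i(y)=0$ and $\alpha_j(y)=1$ for $j\ne i$. Put
$$g(\nu)=-(c^0_\nu+N'c^1_\nu)(y).$$
The function $g$ is constant on $i$-families. By \eqref{eq_move} it is weakly increasing for $\leqslant$. It is unchanged by a move only if the rim hook is a single box of residue $i$. So two comparable elements with the same value of $g$ lie in the same family, and their forms $c_\nu$ differ by a multiple of $\alpha_i$.

Put $f(\lambda)=g(w\lambda)=g(\tau_iw\lambda)$. By the above and Lemma \ref{lem_equiv} (b), this function is weakly increasing for both orders and satisfies the first condition of $(\rm r_3)$.

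The Serre subcategory of $\calC$ generated by the $L^\nu$ with $g(\nu)\leqslant t$ is stable under $E_i$ and $F_i$. Indeed, these functors are exact, and they take $\Delta^\nu$ to modules filtered by Weyl modules from the family of $\nu$. Hence $\Theta_i$ and its inverse respect the filtrations defined by $f$. This is the second condition of $(\rm r_3)$.

The subquotient of $\calC$ at level $t$ inherits the $\mathfrak{sl}_2$-categorification, and $\Theta_i$ induces its Rickard complex. Members of different families at the same level are incomparable. So the subquotient is a direct sum of basic categorifications, one for each family. Theorem \ref{thm_Losev} gives
$$\Theta_i(\nabla^{w\lambda})\simeq\Delta^{\tau_iw\lambda}[n_{\alpha_i}(w\lambda)]$$
in its derived category. By Lemma \ref{lem_equiv} (c), the shift equals $n_H(\lambda)$. This completes $(\rm r_3)$.

Finally, $\Theta_i$ acts on $K_0$ by an alternating sum of products of divided powers. So $[\Theta_i(\nabla^{w\lambda})]$ is a combination of classes of Weyl modules from the family of $w\lambda$. Such a combination is determined by its image in the subquotient. This gives $(\rm r_2)$.
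\end{proof}

Theorem \ref{thm_main} now follows from Theorems \ref{thm_general} and \ref{thm_Schur} and formula \eqref{eq_Z}.

\begin{rk}
(a) The difference $a_\alpha-r_\alpha$ is constant on a block, and hence so is $r_\alpha-n_\alpha$. Thus, up to a factor independent of $\lambda$, the central charge is the coloured hook formula
$$Z(\Delta^\lambda)=\exp(-c_\lambda(z))\Big/\prod_\rho\beta(\rho)(z),$$
where $\rho$ runs over the rim hooks of $\lambda$ whose length is not divisible by $e$.

(b) Losev \cite{Lo3} relates the wall-crossing functors between categories $\calO$ of quantized symplectic resolutions to partial Ringel dualities. So Theorem \ref{thm_general} is a natural tool in that setting too. We do not check its hypotheses there.
\end{rk}

\appendix

\section{Stability conditions on a highest weight category}
\label{app}
Here we prove Lemmas \ref{lem_simples} and \ref{lem_sigma}, with the notation of Section \ref{subs_hw}.

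\subsection{Plan of the proof}
\begin{itemize}
\item[Step 1.] We build the simple objects of $\calA_p$ from a bounded number of standard objects. This gives Lemma \ref{lem_simples}.
\item[Step 2.] We attach a stability condition to each admissible $\psi$.
\item[Step 3.] We show that it is independent of $\psi$ and deduce Lemma \ref{lem_sigma}.
\end{itemize}

\subsection{Step 1}
Recall that $\Hom(\Delta_\mu,\Delta_\nu[k])\ne0$ implies $\mu\leqslant\nu$ and $k\geqslant0$, and that each $\Delta_\mu$ is exceptional. Also, $\Hom(\Delta_\mu,\nabla_\nu[k])$ vanishes unless $\mu=\nu$ and $k=0$. Let $D$ be the maximum of $\sum_k\dim\Hom(\Delta_\mu,\Delta_\nu[k])$ over all $\mu,\nu$.

Start with $X=\Delta_\lambda[p_\lambda]$. Run through the elements $\mu<\lambda$, treating larger elements before smaller ones. At the element $\mu$, replace $X$ by the cone of the evaluation map
$$
\bigoplus_{k\geqslant p_\mu}\Hom(\Delta_\mu[k],X)\otimes\Delta_\mu[k]\longrightarrow X.
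$$
After applying $\Hom(\Delta_\mu[k],\bullet)$, this map becomes an isomorphism for $k\geqslant p_\mu$, and its source becomes zero for $k<p_\mu$. So the new object satisfies $\Hom(\Delta_\mu[k],X)=0$ for $k\geqslant p_\mu$. The spaces $\Hom(\Delta_\nu[k],X)$ with $\nu\not\leqslant\mu$ do not change. In particular, the vanishing achieved at earlier stages persists.

The final object $X$ is an iterated extension of $\Delta_\lambda[p_\lambda]$ and of objects $\Delta_\mu[k]$ with $\mu<\lambda$ and $k>p_\mu$. So it satisfies both conditions in \eqref{eq_IC}, and $X\simeq S^p_\lambda$.

There are at most $n-1$ stages. Each multiplies the number of standard factors by at most $1+D$, so we may take $M=(1+D)^n$. Each also raises the largest shift of a factor by at most $1$, since there are no negative extensions between standard objects. Hence every factor $\Delta_\mu[k]$ with $\mu\ne\lambda$ satisfies
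$$p_\mu<k\leqslant p_\lambda+n-1.$$
So $\mu$ occurs only if $p_\mu-p_\lambda<n$.

The dual construction writes $S^p_\lambda$ as an iterated extension of $\nabla_\lambda[p_\lambda]$ and of shifts of objects $\nabla_\mu$ with $\mu<\lambda$ and $p_\mu-p_\lambda>-n$. The two constructions prove Lemma \ref{lem_simples} (b). Since $[\nabla_\mu]=[\Delta_\mu]$, both restrictions apply to the class of $S^p_\lambda$. This proves Lemma \ref{lem_simples} (a). \qed

\subsection{Step 2}
Let $\ell\in\calU$, let $\psi$ be admissible, and put $p=p(\ell,\psi)$. If $\mu$ occurs in the sum of Lemma \ref{lem_simples} (a), then $|\phi_\lambda-\phi_\mu|<n$ by \eqref{eq_round}. The definition of $\calU$ then forces $\Re(\ell_\lambda-\ell_\mu)>R$. Therefore
$$
Z_\ell(S^p_\lambda)=\exp(\ell_\lambda+\ii\pi p_\lambda)(1+\eta),\qquad|\eta|\leqslant M\exp(-R)<\sin(\pi/(4n)).
$$
The argument of $1+\eta$ is less than $\pi/(4n)$ in absolute value. Since $\psi$ is admissible, we get $Z_\ell(S^p_\lambda)\in\bbH_\psi$. Theorem \ref{thm_Br} (b) yields a stability condition $\sigma(\ell,\psi)=(Z_\ell,\Sl)$ with $\Sl(\psi,\psi+1]=\calA_p$.

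\subsection{Step 3}
Replacing $\psi$ by $\psi+1$ replaces $\calA_p$ by $\calA_p[1]$ and leaves $\sigma(\ell,\psi)$ unchanged. So it suffices to compare $\psi$ with an admissible $\psi'$ such that $\psi<\psi'<\psi+1$. Put $p'=p(\ell,\psi')$. Then $p_\lambda\leqslant p'_\lambda\leqslant p_\lambda+1$ for all $\lambda$, so that
$$\calD^{\leqslant0}_p[1]\subset\calD^{\leqslant0}_{p'}\subset\calD^{\leqslant0}_p.$$
Hence $\calT=\calA_p\cap\calA_{p'}$ and $\calF=\calA_p\cap\calA_{p'}[-1]$ form a torsion pair in $\calA_p$, and $\calA_{p'}$ is the extension closure of $\calT$ and $\calF[1]$.

By Step 2, the nonzero objects of $\calT$ have central charge in $\bbH_\psi\cap\bbH_{\psi'}$. So their phases in $\calA_p$ exceed $\psi'$. Since $\calT$ is closed under quotients, the same holds for their last Harder--Narasimhan factors. Thus $\calT\subset\Sl(\psi',\psi+1]$. In the same way, $\calF\subset\Sl(\psi,\psi']$, because $\calF$ is closed under subobjects. We get $\calA_{p'}\subset\Sl(\psi',\psi'+1]$. Both sides are hearts of bounded t-structures, so they are equal. This shows that $\sigma(\ell,\psi)=\sigma(\ell,\psi')$. Call the common value $\sigma(\ell)$.

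If $\psi$ is admissible for $\ell$, it remains admissible near $\ell$, with the same $p$. So $\sigma(\ell)$ is continuous by Theorem \ref{thm_Br} (b). If $\ell$ is real, take $\psi=-1/2$. Then $p=0$ and $\calA_p=\calC$. The simple objects have real central charges in $\bbH_{-1/2}$, hence positive ones, and $\Sl(0)=\calC$. Lemma \ref{lem_sigma} is proved. \qed

\end{document}
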